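\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\Pw}{P^{(\omega)}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
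\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Colourings with infinite-range dependencies]{Ergodic theorems for randomly coloured point sets with infinite-range dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an ergodic theorem for randomly coloured point sets which holds for every point set of a uniquely ergodic hull and does not require a finite range of dependence. It suffices that the colouring has a trivial tail and that the strong mixing coefficient of any two sufficiently distant sets is smaller than its trivial bound $1/4$. No mixing rate is needed. Weak spatial mixing and a logarithmic condition on covariances are also sufficient. The logarithmic condition is shown to be the exact threshold for every non-periodic Delone set in Euclidean space. Along tempered F{\o}lner sequences, the group need not be unimodular. For Gibbs measures with summable interactions we obtain a necessary and sufficient condition.
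\end{abstract}

\maketitle

\section{Introduction}

A uniformly discrete point set describes the atomic positions of a solid, and a random colouring of its points describes chemical or magnetic disorder. Spatial averages of such a model are studied through the hull, which is the closure of the orbit of the point set under a group of motions. Birkhoff's theorem gives convergence of the averages for almost every element of the hull. This says nothing about a prescribed point set, such as a given Penrose tiling. One therefore asks for convergence for \emph{every} point set in a uniquely ergodic hull and almost every colouring of it.

Hof \cite{Hof98} obtained a result of this kind for independent site percolation on Penrose tilings. He used a strong law of large numbers to replace an observable by its colour average, and then applied unique ergodicity. Lenz \cite{Len09} treated random colourings without finite local complexity, in the almost-everywhere sense. M\"uller and Richard \cite[Thm.~3.11]{MR13} proved the statement for every point set, for proper actions of unimodular groups, provided that colours are independent beyond a fixed distance. Their theorem has been applied to Delone--Anderson operators \cite{GMR15}, and it is the most general result of its type that we know. Related work concerns diffraction, for locally dependent fields on model sets \cite{AI12} and for Gibbs fields in a regime of weak dependence \cite{Kul03,Mat10}.

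The \emph{first main goal} of this paper is to remove the finite range of dependence from the theorem of M\"uller and Richard. Their hypothesis says that the strong mixing coefficient $\alpha(V,V')$ of the colours in two distant sets vanishes. One always has $\alpha(V,V')\le1/4$. We show that the strict inequality $\alpha(V,V')<1/4$ for distant sets is already enough, if the tail $\sigma$-algebra is trivial. In particular, the theorem holds whenever the strong mixing coefficient tends to zero, however slowly. We give two further sufficient conditions, each also weaker than finite range, and we remove unimodularity for tempered averaging sequences.

The difficulty is that the colours on a fixed non-periodic set are not stationary. For non-stationary sequences, the closest result is the strong law of Bryc and Smole\'nski \cite{BS93}. It needs no mixing rate, but assumes that the maximal correlation between distant index sets stays away from $1$. For stationary fields, Bradley \cite{Bra93} showed that decay of the maximal correlation and of the strong mixing coefficient are equivalent. This equivalence fails without stationarity, and our strong law appears to be new even for bounded sequences. From \cite{Bra92} we take the idea of splitting a sum over two randomly chosen separated sets. In place of moment estimates we use a zero-one argument. All averages can be read off from either of two sparse random samples, and mixing forces information which is shared in this way to be deterministic.

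The \emph{second main goal} is to determine what happens when mixing is only known between a bounded set and a distant one. Then a rate $a(s)$ is needed, and the threshold is $\int_1^\infty a(s)\,\d s/s<\infty$. Conditions of this form, and examples showing their sharpness, are classical for sequences of random variables \cite{DEL63,Ber87,Lyo88}. In the present setting, however, the law of the colouring has to depend covariantly and continuously on the point set. For a periodic point set this makes any rate superfluous. We show that for every other Delone set in Euclidean space the threshold is exact, and that beyond it the ergodic theorem can fail on a residual subset of the hull. We also show that unimodularity is necessary for a strong law along all F{\o}lner sequences.

The same tools apply to Gibbs measures. There the ergodic theorem holds for all point sets and all Gibbs measures if and only if there is only one invariant Gibbs state. For disordered systems on $\mathbb Z^{\sd}$, limit theorems of this nature were derived from large deviations by Sepp\"al\"ainen \cite{Sep95}; see \cite{BGMT20} for the related variational theory on countable amenable groups.

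Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:erg} contains the main result, Theorem~\ref{thm:main}, the strong law on which it rests, and the two optimality statements. Gibbs measures are the subject of Section~\ref{sec:gibbs}. The last two sections contain the proofs.

\section{Dynamical systems for coloured point sets}\label{sec:setup}

We work in the framework of \cite{MR13}, which we summarise here.

\subsection{Point sets and colourings}

\begin{ass}
The point space $M$ is a non-empty, locally compact, second-countable Hausdorff space. The group $T$ is locally compact, second countable and non-compact, and it acts continuously and properly on $M$. The topology of $M$ is generated by a $T$-invariant proper metric $d$. The colour space $\AA$ is non-empty, compact and metrisable.
\end{ass}

A locally compact, second-countable colour space is included by passing to its one-point compactification.

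We write $B_s(m)$ for the open ball of radius $s$ about $m$. We fix $o\in M$ and set $B_s:=B_s(o)$ and $K_s:=\{x\in T: d(xo,o)\le s\}$. The set $K_s$ is compact and symmetric, and
\begin{equation}\label{eq:close}
d(x^{-1}o,y^{-1}o)\le s\quad\Longleftrightarrow\quad y\in K_sx .
\end{equation}

Fix $r>0$. Let $\cP_r(M)$ be the space of all $P\subseteq M$ which have at most one point in each open ball of radius $r$. It is compact and metrisable in the vague topology \cite[Prop.~2.9]{MR13}. Throughout, $X\subseteq\cP_r(M)$ is non-empty, closed and $T$-invariant. The main example is the \emph{hull} $\overline{TP_0}$ of a point set $P_0$. For bounded $W\subseteq M$ we put $N(W):=\sup_{P\in X}\card(P\cap W)<\infty$. The same number bounds $\card(P\cap xW)$ for all $x\in T$.

A colouring $\omega\in\Omega_P:=\AA^P$ defines the coloured point set $\Pw:=\{(p,\omega(p)):p\in P\}$. The space $\hX:=\{\Pw:P\in X,\ \omega\in\Omega_P\}$ is compact and metrisable in the vague topology. The group acts continuously on it by moving points together with their colours, and the projection $\pi:\hX\to X$ is continuous \cite[Prop.~3.5, Lemma~3.6]{MR13}. Convergence in $\hX$ means local convergence of positions and colours. We identify $\Omega_P$ with $\pi^{-1}(P)$.

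For $V\subseteq M$, the colours in $P\cap V$ generate a $\sigma$-algebra $\cA_P^{(V)}$ on $\Omega_P$. The \emph{tail} $\sigma$-algebra is $\bigcap_{s>0}\cA_P^{(M\setminus B_s)}$.

\begin{definition}
A function $f\in C(\hX)$ is \emph{$R$-local}, if $f(\Pw)$ depends only on $P$ and on the colours in $P\cap B_R$. It is \emph{local}, if it is $R$-local for some $R>0$. When $P$ is fixed, we write $f_x(\omega):=f(x\Pw)$ for $x\in T$.
\end{definition}

The local functions form an algebra which contains the constants and separates points, so they are dense in $C(\hX)$. If $f$ is $R$-local, then $f_x$ is measurable with respect to $\cA_P^{(B_R(x^{-1}o))}$.

\subsection{Averages over the group}

We fix a left Haar measure, denoted by $\vol$ or $\d x$. The modular function $\Delta$ satisfies $\vol(Sx)=\Delta(x)\vol(S)$ and $\vol(S^{-1})=\int_S\d x\,\Delta(x)^{-1}$.

\begin{definition}
An \emph{exhaustion} is an increasing sequence $(D_n)_{n\in\NN}$ of compact sets of positive volume whose interiors cover $T$. It is called
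\begin{enumerate}
\item a \emph{F{\o}lner sequence}, if $\vol(KD_n\mathbin{\triangle}D_n)/\vol(D_n)\to0$ for every non-empty compact $K\subseteq T$;
\item \emph{tempered}, if $\vol(D_{n-1}^{-1}D_n)\le C\vol(D_n)$ for some $C$ and all $n\ge2$;
\item \emph{admissible}, if it is tempered or if $T$ is unimodular.
\end{enumerate}
\end{definition}

Since $T$ is not compact, $\vol(D_n)\to\infty$. An amenable group has a tempered F{\o}lner sequence \cite[Prop.~1.4]{Lin01}. Thus admissible exhaustions exist whenever $T$ is unimodular or amenable.

For a function $f$ on a compact metrisable $T$-space, we set
\[
A_nf(q):=\frac1{\vol(D_n)}\int_{D_n}\d x\,f(xq).
\]
The \emph{empirical measures} of $q$ are the functionals $f\mapsto A_nf(q)$. The point $q$ is \emph{generic} for $\nu$, if they converge weakly to $\nu$. We use two known results; see \cite[Thm.~1.2]{Lin01} and \cite[Thms.~2.14, 2.16]{MR13}.

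\begin{theorem}\label{thm:known}
Let $T$ act continuously on a compact metrisable space, and let $(D_n)$ be a F{\o}lner sequence.
\begin{enumerate}
\item If $\nu$ is an ergodic probability measure and $(D_n)$ is tempered, then $A_nf\to\nu(f)$ holds $\nu$-almost everywhere for every $f\in L^1(\nu)$.
\item If $\nu$ is the only invariant probability measure, then every point is generic for $\nu$.
\end{enumerate}
\end{theorem}

\section{Ergodic theorems for randomly coloured point sets}\label{sec:erg}

The proofs for this section are given in Section~\ref{sec:proofs-erg}.

\subsection{A strong law of large numbers}

For two $\sigma$-algebras on a probability space, let
\[
\alpha(\cF,\cF'):=\sup\big\{|\PP(F\cap F')-\PP(F)\PP(F')|:F\in\cF,\ F'\in\cF'\big\}\le\tfrac14 .
\]
Given $P\in X$ and a probability measure $\PP$ on $\Omega_P$, we abbreviate $\alpha(V,V'):=\alpha(\cA_P^{(V)},\cA_P^{(V')})$.

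\begin{definition}\label{def:cond}
We consider the following conditions on $\PP$.
\begin{enumerate}
\item[(S)] \emph{Strong mixing below the trivial bound.} The tail $\sigma$-algebra is trivial, and there is $L>0$ such that $\alpha(V,V')<1/4$ whenever $d(V,V')>L$.
\item[(W)] \emph{Weak spatial mixing.} For every local $f$,
\[
\lim_{L\to\infty}\ \sup_{x\in T}\Big\|\EE\big[f_x\,\big|\,\cA_P^{(M\setminus B_L(x^{-1}o))}\big]-\EE f_x\Big\|_{L^\infty(\PP)}=0 .
\]
\item[(D)] \emph{Logarithmic decay of covariances.} For every local $f$ there is a bounded Borel function $\psi:T\to[0,\infty[$ with $\Cov(f_x,f_y)\le\psi(yx^{-1})$ for all $x,y\in T$ and
\[
\int_0^\infty\d t\,\log^+\vol\big(\{\psi>t\}\big)<\infty .
\]
\end{enumerate}
\end{definition}

\begin{remarks}\label{rem:cond}
\leavevmode
\begin{enumerate}
\item Let $\kappa(L):=\sup\{\alpha(V,V'):d(V,V')>L\}$. Independence at a distance \cite[Ass.~3.8(ii)]{MR13} means that $\kappa(L)=0$ for some $L$. It implies each of the three conditions.
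\item Suppose that $\alpha(B_R,M\setminus B_L)\to0$ as $L\to\infty$, for each $R$. Then a tail event is independent of all local events, hence of itself, and the tail is trivial. In particular, (S) holds if $\kappa(L)\to0$.
\item Condition (S) also holds if the maximal correlation between sets at distance larger than some $L$ is bounded away from $1$; see \cite[(1.12) and Sec.~2.5]{Bra05}. The converse is false. On $P=\NN$, give all points of $[2^j,2^{j+1}[$ the colour $1$ with probability $2^{-j}$ and the colour $0$ otherwise, independently for different $j$. Then $\kappa(L)\to0$, but the maximal correlation equals $1$ at every distance.
\item If $T=\RR^{\sd}$ and $\psi(x)=a(|x|)$ with $a$ non-increasing, then the integral in (D) is finite if and only if $\int_1^\infty a(s)\,\d s/s<\infty$. Decay like $(\log s)^{-1-\eps}$ is thus sufficient.
\end{enumerate}
\end{remarks}

\begin{theorem}[Strong law of large numbers]\label{thm:slln}
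Let $P\in X$, and let $\PP$ be a probability measure on $\Omega_P$ which satisfies \textup{(S)}, \textup{(W)} or \textup{(D)}. Let $(D_n)$ be an admissible exhaustion. Then, for $\PP$-almost all $\omega$,
\begin{equation}\label{eq:slln}
\lim_{n\to\infty}\big(A_nf(\Pw)-\EE A_nf\big)=0\qquad\text{for all }f\in C(\hX).
\end{equation}
\end{theorem}

No F{\o}lner property is required here. Triviality of the tail cannot be omitted from (S): a mixture of two constant colourings with weights $1/10$ and $9/10$ has $\kappa\le9/100$.

\subsection{The ergodic theorem}

Consider a family $(\PP_P)_{P\in X}$, where $\PP_P$ is a probability measure on $\Omega_P$. For $f\in C(\hX)$ put $E_f(P):=\int\d\PP_P(\omega)\,f(\Pw)$. The family is \emph{covariant}, if $\PP_{xP}$ is the image of $\PP_P$ under $x$, for all $x\in T$ and $P\in X$. It is \emph{measurable}, or \emph{continuous}, if all functions $E_f$ have this property. These are the conditions (i), (iii) and (iv) of \cite[Ass.~3.8]{MR13}.

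\begin{theorem}[Ergodic theorem]\label{thm:main}
Assume that $T$ is unimodular or amenable. Let $\mu$ be an ergodic probability measure on $X$. Let $(\PP_P)_{P\in X}$ be covariant and measurable, and suppose that each $\PP_P$ satisfies at least one of \textup{(S)}, \textup{(W)}, \textup{(D)}. Then
\[
\hmu:=\int_X\d\mu(P)\,\PP_P
\]
is an ergodic probability measure on $\hX$ with the following properties.
\begin{enumerate}
\item For every $f\in L^1(\hX,\hmu)$ and every tempered F{\o}lner sequence,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac1{\vol(D_n)}\int_{D_n}\d x\,f(x\Pw)=\hmu(f)
\end{equation}
holds for $\mu$-almost all $P$ and $\PP_P$-almost all $\omega$.
\item Suppose that each $E_f$, $f\in C(\hX)$, is continuous at $\mu$-almost every point. Let $(D_n)$ be an admissible exhaustion, and let $P$ be generic for $\mu$. Then, for $\PP_P$-almost all $\omega$, the relation \eqref{eq:limit} holds for all $f\in C(\hX)$.
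\item If $X$ is uniquely ergodic, the family is continuous and $(D_n)$ is an admissible F{\o}lner sequence, then the conclusion of \textup{(ii)} holds for \emph{every} $P\in X$.
\end{enumerate}
\end{theorem}

\begin{remarks}\label{rem:main}
\leavevmode
\begin{enumerate}
\item Theorem~3.11 of \cite{MR13} is the case of a unimodular group and independence at a distance. We need no uniformity in $P$. The three conditions are sufficient only; we do not claim a characterisation for general families.
\item Restricting a stationary random field with continuous realisations to the sets $P$ yields a covariant, continuous family. In \cite[Lemma~3.9(ii)]{MR13} the strong mixing coefficient of the field has compact support. It is now enough that it tends to zero.
\item Ergodicity of $\hmu$, and hence part (i), already hold if $\mu$-almost every $\PP_P$ has a trivial tail. We include the short, standard argument in the proof.
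\item Graphs are point sets in a larger point space \cite[Sec.~4]{MR13}, so the theorem covers randomly coloured graphs as well.
\end{enumerate}
\end{remarks}

\subsection{Optimality}

Let $M=T=\RR^{\sd}$, acting by translation, and let $D_n$ be the closed ball of radius $n$ about $o=0$. Let $a:\,]0,\infty[\,\to\,]0,1]$ be non-increasing with $a(s)\to0$ as $s\to\infty$. We say that a family \emph{has rate $a$}, if every $\PP_P$ satisfies
\begin{equation}\label{eq:rate}
\alpha(V,V')\le\card(P\cap V)\,a(L)
\end{equation}
whenever $V$ is bounded and $d(V,V')>L$. Such a family has trivial tails by Remark~\ref{rem:cond}(ii). Recall that a point set is a \emph{Delone set}, if it meets every closed ball of some fixed radius.

\begin{theorem}[Exact threshold]\label{thm:sharp}
Let $X$ be the hull of a Delone set $P_0\in\cP_r(\RR^{\sd})$ whose periods do not span $\RR^{\sd}$. The following are equivalent.
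\begin{enumerate}
\item $\int_1^\infty a(s)\,\d s/s<\infty$.
\item For every colour space, every covariant, continuous family of rate $a$ and every $P\in X$, the strong law \eqref{eq:slln} holds $\PP_P$-almost surely.
\end{enumerate}
If \textup{(i)} fails, there are a covariant, continuous family of rate $a$ with $\AA=\{0,1\}$ and a local function $f$ such that $A_nf$ diverges $\PP_P$-almost surely for all $P$ in a dense $G_\delta$-subset of $X$ which contains $P_0$.
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The theorem applies to every non-periodic uniquely ergodic hull, for example to the vertex sets of the Penrose tilings. In the counterexample, \eqref{eq:limit} still holds almost everywhere by Remark~\ref{rem:main}(iii).
\item If the periods of $P_0$ span $\RR^{\sd}$, then $X$ is a single orbit. Remark~\ref{rem:main}(iii) and covariance then give (ii) for every $a$. So the assumption on $P_0$ is necessary.
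\item The counterexample shows that a trivial tail alone does not suffice in (S). It also shows that $L^\infty$ cannot be replaced by any $L^p$ with $p<\infty$ in (W), since \eqref{eq:rate} implies this weaker form of (W).
\end{enumerate}
\end{remarks}

We return to the general setting. Admissibility cannot be dropped, even for independent colours.

\begin{proposition}\label{prop:nonuni}
Let $T$ be amenable and not unimodular. Let $P\in X$ be a Delone set, let $\AA=\{0,1\}$, and let $\PP$ be the uniform product measure on $\Omega_P$. Then there are a F{\o}lner sequence and a local function $f$ for which $A_nf$ diverges and \eqref{eq:slln} fails, $\PP$-almost surely.
\end{proposition}

\section{Application to Gibbs measures}\label{sec:gibbs}

An \emph{interaction} is a $T$-invariant real function $\Phi$ of finite, non-empty coloured point sets. We assume that, for each $k$, it is a continuous function of $k$ coloured points with distinct positions, and that
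\begin{equation}\label{eq:summable}
\lim_{L\to\infty}\ \sup_{\Pw\in\hX}\ \sup_{p\in P}\ \sum_{\substack{Q\subseteq P\text{ finite}\\ p\in Q,\ \diam Q>L}}\big|\Phi(Q^{(\omega)})\big|=0 .
\end{equation}
Fix a probability measure $\lambda$ on $\AA$. For bounded $V\subseteq M$ put $H_V(\Pw):=\sum_{Q\subseteq P,\,Q\cap V\ne\varnothing}\Phi(Q^{(\omega)})$ and
\[
\gamma_Vf(\Pw):=\frac{\int\d\lambda^{\otimes(P\cap V)}(\eta)\,(f\mathrm e^{-H_V})(P^{(\eta\omega)})}{\int\d\lambda^{\otimes(P\cap V)}(\eta)\,\mathrm e^{-H_V}(P^{(\eta\omega)})},
\]
where $\eta\omega$ equals $\eta$ on $P\cap V$ and $\omega$ elsewhere.

A \emph{Gibbs measure on $P$} is a probability measure $\PP$ on $\Omega_P$ such that $\EE[f\,|\,\cA_P^{(M\setminus V)}]=\gamma_Vf$ for all bounded $V$ and all $f\in C(\hX)$. We recall three standard facts \cite[Chaps.~1, 2, 4]{Geo11}. One has $\gamma_{V'}\gamma_Vf=\gamma_{V'}f$ for $V\subseteq V'$. A measure $\PP$ is Gibbs if and only if $\EE\gamma_{B_s}f=\EE f$ for all $s\in\NN$ and all continuous $f$. Every $P$ carries at least one Gibbs measure.

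\begin{definition}
An \emph{invariant Gibbs state} is a $T$-invariant probability measure $\nu$ on $\hX$ with $\nu(\gamma_{B_s}f)=\nu(f)$ for all $s\in\NN$ and $f\in C(\hX)$.
\end{definition}

The next theorem is the analogue of the characterisation of unique ergodicity by convergence at every point.

\begin{theorem}[Ergodic theorem for Gibbs measures]\label{thm:gibbs}
Let $(D_n)$ be an admissible F{\o}lner sequence. For every $P\in X$ and every Gibbs measure $\PP$ on $P$, it holds $\PP$-almost surely that all limit points of the empirical measures of $\Pw$ are invariant Gibbs states. Moreover, the following are equivalent.
\begin{enumerate}
\item There is exactly one invariant Gibbs state.
\item There is a probability measure $\hmu$ on $\hX$ such that, for every $P\in X$ and every Gibbs measure $\PP$ on $P$, the set $\Pw$ is $\PP$-almost surely generic for $\hmu$.
\end{enumerate}
In this case $\hmu$ is the invariant Gibbs state, and it is ergodic. Both statements hold if $X$ is uniquely ergodic with invariant measure $\mu$ and $\mu$-almost every $P$ carries only one Gibbs measure.
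\end{theorem}

\begin{remark}
No high-temperature condition and no finite local complexity are assumed. In (ii), the set $P$ may carry several Gibbs measures, and these need not be mixing.
\end{remark}

\section{Proofs of results in Section~\ref{sec:erg}}\label{sec:proofs-erg}

\subsection{Proof of the strong law}

Let $D\subseteq T$ be compact and of positive volume. We write $\langle g\rangle_D:=\vol(D)^{-1}\int_D\d x\,g_x$ for the mean of a function $x\mapsto g_x$, and we set
\[
w(D):=\vol(D)\big/\max_{x\in D}\Delta(x).
\]
For every Borel set $S\subseteq T$ and every $x\in D$ we then have
\begin{equation}\label{eq:w}
\frac{\vol(D\cap Sx)}{\vol(D)}\le\frac{\vol(S)}{w(D)} .
\end{equation}
The first lemma reduces the problem to subsequences along which $w$ grows geometrically. It is the only place where admissibility is used.

\begin{lemma}\label{lem:lac}
Let $(D_n)$ be admissible and $\theta>1$. There are a subsequence $C_k=D_{n_k}$ and constants $c_0>0$, $\beta>1$ such that $w(C_k)\ge c_0\beta^k$ for all $k$, and such that every bounded measurable $g$ on $T$ satisfies
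\begin{equation}\label{eq:lac}
\limsup_{n\to\infty}|\langle g\rangle_{D_n}|\le\limsup_{k\to\infty}|\langle g\rangle_{C_k}|+2(\theta-1)\|g\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $n_1:=1$, and let $n_{k+1}$ be the least $n$ with $\vol(D_n)\ge\theta\vol(D_{n_k})$. For $n_k\le n<n_{k+1}$ we have
\[
|\langle g\rangle_{D_n}-\langle g\rangle_{C_k}|\le2\|g\|_\infty\,\frac{\vol(D_n\setminus C_k)}{\vol(D_n)}\le2(\theta-1)\|g\|_\infty ,
\]
which gives \eqref{eq:lac}. If $T$ is unimodular, then $w(C_k)=\vol(C_k)\ge\theta^{k-1}\vol(C_1)$.

Now let $(D_n)$ be tempered with constant $C$, and put $v_k:=\vol(C_k^{-1})>0$. For $x\in C_{k+1}$,
\[
\Delta(x)\,v_k=\vol(C_k^{-1}x)\le\vol\big(D_{n_{k+1}-1}^{-1}D_{n_{k+1}}\big)\le C\vol(C_{k+1}).
\]
Hence $w(C_{k+1})\ge v_k/C$. It follows that
\[
v_{k+1}-v_k=\int_{C_{k+1}\setminus C_k}\frac{\d x}{\Delta(x)}\ge(1-\theta^{-1})\,w(C_{k+1})\ge\frac{1-\theta^{-1}}{C}\,v_k .
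\]
So $v_k$, and with it $w(C_k)$, grows at least geometrically.
\end{proof}

The next lemma is the zero-one argument behind condition (S).

\begin{lemma}\label{lem:common}
Let $\alpha(\cF,\cF')<1/4$. Let $U_k$ be $\cF$-measurable and $U_k'$ be $\cF'$-measurable real random variables with $\sum_k\EE|U_k-U_k'|<\infty$. Then for every $\eps>0$ there is a deterministic sequence $(u_k)$ such that
\[
\PP\Big(\limsup_{k\to\infty}|U_k-u_k|\le\eps\Big)>0 .
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ consider the rounding map $q_t(u):=\eps\lfloor u/\eps+t\rfloor$. It satisfies $|q_t(u)-u|\le\eps$, and the set of $t$ with $q_t(u)\ne q_t(u')$ has measure at most $|u-u'|/\eps$. By Fubini's theorem there is a $t$ with $\sum_k\PP(q_t(U_k)\ne q_t(U_k'))<\infty$. Put $\eta:=1/4-\alpha(\cF,\cF')>0$. For sufficiently large $k_1$, the random sequences
\[
Y:=\big(q_t(U_k)\big)_{k\ge k_1},\qquad Y':=\big(q_t(U_k')\big)_{k\ge k_1}
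\]
satisfy $\PP(Y\ne Y')\le\eta$.

Suppose that the law of $Y$ has no point mass. Being a Borel measure on a Polish space, it is then non-atomic, and there is a Borel set $S$ with $\PP(Y\in S)=1/2$. The events $F:=\{Y\in S\}\in\cF$ and $F':=\{Y'\in S\}\in\cF'$ satisfy
\[
\PP(F\cap F')-\PP(F)\PP(F')=\EE\big[(1_F-\tfrac12)1_{F'}\big]\ge\tfrac14-\tfrac12\PP(F\mathbin{\triangle}F')\ge\tfrac14-\tfrac\eta2 .
\]
This exceeds $\alpha(\cF,\cF')$, a contradiction. Hence $Y$ equals some fixed sequence $(u_k)_{k\ge k_1}$ with positive probability, and this sequence has the required property.
\end{proof}

For condition (W) and for Gibbs measures we use a moment recursion of the type familiar from upper tail estimates \cite{JOR04}.

\begin{lemma}\label{lem:moment}
Let $\PP$ be a probability measure on $\Omega_P$, and let $R,L,\eps>0$. Let $(g_x)_{x\in T}$ be jointly measurable with $|g_x|\le1$. Assume for every $x$ that $g_x$ is $\cA_P^{(B_R(x^{-1}o))}$-measurable and that
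\[
\Big|\EE\big[g_x\,\big|\,\cA_P^{(M\setminus B_L(x^{-1}o))}\big]\Big|\le\eps\qquad\text{almost surely.}
\]
Then $\limsup_n|\langle g\rangle_{D_n}|\le\eps$ almost surely, for every admissible exhaustion.
\end{lemma}

\begin{proof}
Put $h_x:=(1+g_x)/2\in[0,1]$, $b:=(1+\eps)/2$ and $K:=K_{R+L}$. Let $G:=\langle h\rangle_D$, and fix $x_1,\dots,x_m\in D$. If $x\notin\bigcup_iKx_i$, then by \eqref{eq:close} the product $h_{x_1}\cdots h_{x_m}$ depends only on colours outside $B_L(x^{-1}o)$. Thus
\[
\EE[h_xh_{x_1}\cdots h_{x_m}]\le b\,\EE[h_{x_1}\cdots h_{x_m}].
\]
By \eqref{eq:w}, the remaining $x$ fill a proportion at most $m\vol(K)/w(D)$ of $D$. For these we use $h_x\le1$. Averaging over all variables gives
\[
\EE G^{m+1}\le\Big(b+\frac{m\vol(K)}{w(D)}\Big)\EE G^m\qquad(m\ge0).
\]
For $\eta>0$ and $m:=\lfloor\eta\,w(D)/\vol(K)\rfloor$ we obtain $\EE G^m\le(b+\eta)^m$, and so
\[
\PP(G\ge b+2\eta)\le\Big(\frac{b+\eta}{b+2\eta}\Big)^m .
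\]
This is summable along each subsequence $(C_k)$ of Lemma~\ref{lem:lac}. By the Borel--Cantelli lemma, $\limsup_k\langle g\rangle_{C_k}\le\eps$ almost surely. The same holds for $-g$. Now use \eqref{eq:lac} and let $\theta\downarrow1$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slln}]
The space $C(\hX)$ contains a countable dense set of local functions, and $A_n$ is a contraction. So it suffices to treat one $R$-local $f$, and we may assume $\|f\|_\infty\le1/2$. Put $g_x:=f_x-\EE f_x$. We have to show that $\langle g\rangle_{D_n}\to0$ almost surely.

Under (W), Lemma~\ref{lem:moment} applies to $g$ for every $\eps>0$, and we are done. In the other two cases, fix $\theta>1$ and the subsequence $(C_k)$ of Lemma~\ref{lem:lac}, and put $Z_k:=\langle f\rangle_{C_k}$. By \eqref{eq:lac} it suffices to prove that
\begin{equation}\label{eq:Zk}
Z_k-\EE Z_k\to0\qquad\text{almost surely.}
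\end{equation}

\emph{Condition} (D). Let $\ell(t):=\vol(\{\psi>t\})$. Writing $\psi=\int_0^{\|\psi\|_\infty}\d t\,1_{\{\psi>t\}}$ and using \eqref{eq:w}, we get
\[
\Var(Z_k)\le\frac1{\vol(C_k)^2}\int_{C_k}\!\d x\int_{C_k}\!\d y\,\psi(yx^{-1})\le\int_0^{\|\psi\|_\infty}\!\d t\,\min\Big\{1,\frac{\ell(t)}{c_0\beta^k}\Big\}.
\]
The sum of the last integrand over $k$ is at most a constant times $1+\log^+\ell(t)$. Hence $\sum_k\Var(Z_k)<\infty$, which implies \eqref{eq:Zk}.

\emph{Condition} (S). On an auxiliary probability space, with expectation $\mathbf E$, choose independent points $x_{k,i}$ for $k\in\NN$ and $1\le i\le2k^4$, where $x_{k,i}$ is uniformly distributed in $C_k$. Define
\[
U_k:=\frac1{k^4}\sum_{i=1}^{k^4}f_{x_{k,i}},\qquad U_k':=\frac1{k^4}\sum_{i=k^4+1}^{2k^4}f_{x_{k,i}} .
\]
For fixed $\omega$, both are means of $k^4$ independent variables which are bounded by $1$ and have expectation $Z_k(\omega)$. Thus $\mathbf E|U_k-Z_k|\le k^{-2}$, and likewise for $U_k'$. By Fubini's theorem, almost every sample satisfies
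\begin{equation}\label{eq:sample}
\sum_k\big(\EE|U_k-Z_k|+\EE|U_k'-Z_k|\big)<\infty .
\end{equation}

Let $L$ be as in (S) and $s:=L+2R+1$. Consider distinct indices $(k,i)$ and $(l,j)$ with $l\le k$. Since $x_{l,j}\in C_k$, the relations \eqref{eq:close} and \eqref{eq:w} show that $d(x_{k,i}^{-1}o,x_{l,j}^{-1}o)\le s$ has probability at most $\vol(K_s)/(c_0\beta^k)$. For given $k$ there are at most $4k^9$ such pairs of indices. So almost every sample contains only finitely many pairs at distance at most $s$.

Fix a sample with this property and with \eqref{eq:sample}. There is $k_0$ such that the sets
\[
V:=\bigcup_{k\ge k_0}\ \bigcup_{i\le k^4}B_R(x_{k,i}^{-1}o),\qquad V':=\bigcup_{k\ge k_0}\ \bigcup_{i>k^4}B_R(x_{k,i}^{-1}o)
\]
satisfy $d(V,V')>L$, and hence $\alpha(V,V')<1/4$. For $k\ge k_0$, the variable $U_k$ is $\cA_P^{(V)}$-measurable and $U_k'$ is $\cA_P^{(V')}$-measurable. Moreover, $U_k-Z_k\to0$ almost surely by \eqref{eq:sample}. Given $\eps>0$, Lemma~\ref{lem:common} therefore provides a deterministic sequence $(u_k)$ for which the event
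\[
F:=\Big\{\limsup_{k\to\infty}|Z_k-u_k|\le\eps\Big\}
\]
has positive probability. In particular, $(u_k)$ is bounded.

For each $t>R$, the contribution of $x\in K_t$ to $Z_k$ tends to zero as $k\to\infty$, and the rest depends only on colours outside $B_{t-R}$. So $F$ is a tail event, and $\PP(F)=1$. Fatou's lemma gives $\limsup_k|\EE Z_k-u_k|\le\eps$. Thus $\limsup_k|Z_k-\EE Z_k|\le2\eps$ almost surely. As $\eps$ is arbitrary, \eqref{eq:Zk} follows.
\end{proof}

\subsection{Proof of the ergodic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a monotone class argument, $P\mapsto\PP_P(B)$ is Borel for every Borel set $B\subseteq\hX$. So $\hmu$ is well defined, and it is invariant by covariance. Covariance also gives
\begin{equation}\label{eq:mean}
\int\d\PP_P(\omega)\,A_nf(\Pw)=A_nE_f(P)\qquad(f\in C(\hX),\ P\in X).
\end{equation}

Let $B\subseteq\hX$ be an invariant Borel set. The function $P\mapsto\PP_P(B)$ is invariant, so it equals $\hmu(B)$ for $\mu$-almost all $P$. Fix an admissible exhaustion and $f\in C(\hX)$, and put $g:=f-E_f\circ\pi$. By Theorem~\ref{thm:slln} and \eqref{eq:mean}, we have $A_ng\to0$ almost everywhere with respect to $\hmu$. Invariance and dominated convergence yield $\hmu(1_Bg)=\hmu(1_BA_ng)\to0$. Therefore
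\[
\hmu(1_Bf)=\int_X\d\mu(P)\,\PP_P(B)\,E_f(P)=\hmu(B)\,\hmu(f).
\]
This identity extends from continuous $f$ to $f=1_B$. Hence $\hmu(B)\in\{0,1\}$, and $\hmu$ is ergodic.

Part (i) follows from Theorem~\ref{thm:known}(i), because a $\hmu$-null set is $\PP_P$-null for $\mu$-almost all $P$. In (ii), the empirical measures of $P$ converge weakly to $\mu$, and $E_f$ is bounded and $\mu$-almost everywhere continuous. Hence $A_nE_f(P)\to\mu(E_f)=\hmu(f)$, and the claim follows from \eqref{eq:mean} and Theorem~\ref{thm:slln}. Part (iii) follows from (ii) and Theorem~\ref{thm:known}(ii).

It remains to justify Remark~\ref{rem:main}(iii). For $B$ as above, choose $R_j$-local functions $f^{(j)}$ with $\hmu(|f^{(j)}-1_B|)\le2^{-j}$, and choose $x_j\notin K_{R_j+j}$. By invariance, $f^{(j)}(x_j\,\cdot\,)\to1_B$ almost everywhere. On each fibre, the upper limit of this sequence is tail measurable. If almost all tails are trivial, then $\hmu(B)=\PP_P(B)\in\{0,1\}$ for almost all $P$.
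\end{proof}

\subsection{Proofs of the optimality statements}

Both counterexamples use $\AA=\{0,1\}$ and the same observable. Let $\varrho$ be such that the given Delone set meets every closed ball of radius $\varrho$. Choose a continuous $\varphi:M\to[0,1]$ which equals $1$ on the closed ball of radius $\varrho$ about $o$ and vanishes outside $B_{\varrho+1}$. Define the $(\varrho+1)$-local function
\begin{equation}\label{eq:f}
f(\Pw):=\min\Big\{1,\sum_{p\in P}\varphi(p)\,\omega(p)\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume (i), and let $g$ be $R$-local. The covariance inequality $|\Cov(U,U')|\le4\|U\|_\infty\|U'\|_\infty\,\alpha(\sigma(U),\sigma(U'))$ and \eqref{eq:rate} give
\[
\Cov(g_x,g_y)\le4\|g\|_\infty^2\,N(B_R)\,a(|x-y|-2R-1)\qquad\text{for }|x-y|>2R+1 .
\]
So (D) holds by Remark~\ref{rem:cond}(iv), and Theorem~\ref{thm:slln} yields (ii).

Now assume that (i) fails. We colour large random balls, which occur with small probability and only where $P$ resembles certain translates of $P_0$. Put
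\[
R_j:=4^j,\qquad\eps_j:=\delta\,a(2R_j)\qquad(j\in\NN),
\]
where $\delta\in\,]0,1/2]$ will be fixed in Step~4. Then $\eps_j\downarrow0$ and $\sum_j\eps_j=\infty$.

\emph{Step 1: cut-off functions on the hull.} Choose a unit vector $e$ orthogonal to all periods of $P_0$, and put $y_j:=4R_je$. Consider the compact subsets
\[
S_j:=\{P_0-y:|y-y_j|\le R_j\},\qquad S_j^+:=\{P_0-y:|y-y_j|\le2R_j\}
\]
of $X$. If $P_0-y=P_0-y'$, then $y\cdot e=y'\cdot e$. The intervals $[2R_j,6R_j]$ are pairwise disjoint, and hence so are the sets $S_j^+$.

Choose $J(j)>j$ such that $\eps_i\le\eps_j/2$ for all $i>J(j)$. Fix a metric on $X$. Let $O_j$ be the open neighbourhood of $S_j^+$ whose radius is one third of the least distance from $S_j^+$ to the sets $S_i^+$ with $i\le J(j)$, $i\ne j$. Then $O_i\cap O_j=\varnothing$ for $j<i\le J(j)$. In other words, if $j<i$ and $O_i$ meets $O_j$, then $\eps_i\le\eps_j/2$. Consequently,
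\begin{equation}\label{eq:overlap}
\sum_{j\ge k}\eps_j1_{O_j}(P)\le2\eps_k\qquad(P\in X,\ k\in\NN).
\end{equation}
The compact set $\{P-z:P\in X\setminus O_j,\ |z|\le R_j\}$ is disjoint from $S_j$, because $S_j^+\subseteq O_j$. Let $h_j:X\to[0,1]$ be continuous, equal to $0$ on this set and equal to $1$ on $S_j$. Then
\begin{equation}\label{eq:h}
h_j(P-z)\le1_{O_j}(P)\qquad(P\in X,\ |z|\le R_j).
\end{equation}

\emph{Step 2: the colouring.} Take a Poisson process on $\RR^{\sd}\times[0,1]\times\NN$ with intensity $\eps_j\vol(B_{R_j})^{-1}\d y\,\d u$ on level $j$. A point $(y,u,j)$ of the process \emph{covers} $p$, if $|p-y|\le R_j$. It is \emph{active for $P$}, if $u<h_j(P-y)$. Give $p\in P$ the colour $1$ if it is covered by an active point, and the colour $0$ otherwise. Let $\PP_P$ be the law of this colouring. The family is covariant, since the Poisson process is translation invariant.

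By \eqref{eq:h} and \eqref{eq:overlap}, the probability that $p$ is covered by an active point of level at least $k$ is at most
\begin{equation}\label{eq:cover}
\sum_{j\ge k}\frac{\eps_j}{\vol(B_{R_j})}\int_{|z|\le R_j}\d z\,h_j(P-p-z)\le2\eps_k .
\end{equation}

\emph{Step 3: continuity and rate.} Let $\omega^k$ be the colouring obtained from the levels $j<k$ alone. Suppose that $P_n\to P$. Almost surely, the points of these levels are locally finite, and none of them satisfies $u=h_j(P-y)$, or $|p-y|=R_j$ for some $p\in P$. On this event the truncated coloured point sets converge in $\hX$. So the truncated family is continuous. By \eqref{eq:cover}, truncation changes $E_g$ by at most $4\|g\|_\infty N(B_R)\,\eps_k$ for $R$-local $g$, uniformly on $X$. Hence $(\PP_P)$ is continuous.

Let $V$ be bounded and $d(V,V')>L$, and let $k$ be minimal with $2R_k>L$. No point of level $j<k$ covers both a point of $V$ and a point of $V'$. So the restriction of $\omega^k$ to $P\cap V$ is independent of the restriction of $\omega$ to $P\cap V'$. By \eqref{eq:cover}, $\omega^k$ and $\omega$ agree on $P\cap V$ outside an event of probability at most $2\eps_k\card(P\cap V)$. This number therefore bounds $\alpha(V,V')$. Since $2\eps_k\le a(L)$, the family has rate $a$.

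\emph{Step 4: divergence.} Let $f$ be as in \eqref{eq:f}, and put $c:=6^{-\sd}/3$. By \eqref{eq:cover} we have $E_f\le2\delta N(B_{\varrho+1})$. We fix $\delta$ so small that $E_f\le c$ on $X$. Then $\EE A_nf\le c$ for all $n$ and all $P$.

Consider the event that the process has a point $(y,u,j)$ on level $j$ with $|y-y_j|\le R_j$ and $u<1$. These events are independent and have probabilities $1-\mathrm e^{-\eps_j}$. Almost surely, infinitely many of them occur. Such a point is active for $P_0$, since $h_j=1$ on $S_j$. Thus $f(P_0^{(\omega)}-z)=1$ whenever $|z-y|\le R_j-\varrho$, and all these $z$ lie in $D_{6R_j}$. It follows that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}A_nf\ge6^{-\sd}=3c\qquad\PP_{P_0}\text{-almost surely.}
\end{equation}
So (ii) fails.

Finally, for $m\in\NN$ let
\[
X_m:=\Big\{P\in X:\PP_P\Big(\sup_{n\ge m}A_nf>2c\Big)>\tfrac12\Big\}.
\]
The event in this formula is an open subset of $\hX$, and the family is continuous. Hence $X_m$ is open. The function $\limsup_nA_nf$ is translation invariant, so $X_m$ contains the orbit of $P_0$ by \eqref{eq:limsup}. Thus $\bigcap_mX_m$ is a dense $G_\delta$-set. Let $P$ belong to it. Then $\limsup_nA_nf\ge2c$ with probability at least $1/2$, whereas $\EE\liminf_nA_nf\le c$ by Fatou's lemma. Both limits are tail measurable, hence almost surely constant. So $A_nf$ diverges almost surely.
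\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonuni}]
Let $f$ be as in \eqref{eq:f}, and let $(F_m)$ be a F{\o}lner sequence. The set $W_m:=F_m^{-1}B_{\varrho+1}$ is bounded. For every $x\in T$, the set $P\cap x^{-1}W_m$ has at most $N(W_m)$ points. If all of them have the same colour $i\in\{0,1\}$, then $f_y=i$ for all $y\in F_mx$. Choose $m(n)\to\infty$ so slowly that $\sum_n2^{-N(W_{m(n)})}=\infty$.

We define $x_n$ and $D_n$ recursively, starting from $D_0:=\varnothing$. Put $G_n:=D_{n-1}\cup K_n$. By properness, the elements $x$ for which $x^{-1}W_{m(n)}$ meets $\bigcup_{l<n}x_l^{-1}W_{m(l)}$ form a relatively compact set. Since $\Delta$ is continuous and unbounded, we can choose $x_n$ outside this set with
\[
\vol(K_nG_n)\le\tfrac1n\,\Delta(x_n)\vol(F_{m(n)})=\tfrac1n\vol(F_{m(n)}x_n).
\]
Set $D_n:=G_n\cup F_{m(n)}x_n$. This defines an exhaustion. For non-empty compact $K\subseteq K_n$ we have
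\[
KD_n\mathbin{\triangle}D_n\subseteq\big(KF_{m(n)}\mathbin{\triangle}F_{m(n)}\big)x_n\cup K_nG_n ,
\]
so $(D_n)$ is a F{\o}lner sequence.

The sets $x_n^{-1}W_{m(n)}$ are pairwise disjoint. By the second Borel--Cantelli lemma, almost surely infinitely many of them carry only the colour $1$, and infinitely many carry only the colour $0$. Since $\vol(G_n)\le\vol(D_n)/n$, we obtain $\limsup_nA_nf=1$ and $\liminf_nA_nf=0$ almost surely. On the other hand, $\EE A_nf\le1-2^{-N(B_{\varrho+1})}$ for all $n$. Hence \eqref{eq:slln} fails.
\end{proof}

\section{Proofs of results in Section~\ref{sec:gibbs}}

The function $\gamma_{B_t}f$ may be discontinuous, because points can cross the boundary of $B_t$. We remove the discontinuity by averaging over $t$.

\begin{lemma}\label{lem:feller}
For $f\in C(\hX)$ and $0<s<s'$, the function $\int_s^{s'}\d t\,\gamma_{B_t}f$ is continuous on $\hX$. Each $\gamma_{B_t}f$ is a Borel function.
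\end{lemma}

\begin{proof}
Let $P_n^{(\omega_n)}\to\Pw$, and let $t<t'$ lie outside the locally finite set $\{d(p,o):p\in P\}$. For large $n$ there are bijections $P\cap B_{t'}\to P_n\cap B_{t'}$ which map $P\cap B_t$ onto $P_n\cap B_t$, and along which positions and colours converge. Use them to identify colourings $\eta$ of $P\cap B_t$ and of $P_n\cap B_t$.

The finitely many terms of $H_{B_t}(P_n^{(\eta\omega_n)})$ with $Q\subseteq B_{t'}$ converge uniformly in $\eta$, by continuity of $\Phi$ and compactness of $\AA$. All other terms have $\diam Q>t'-t$. By \eqref{eq:summable}, their sum is uniformly small when $t'$ is large. Hence $H_{B_t}(P_n^{(\eta\omega_n)})\to H_{B_t}(P^{(\eta\omega)})$ uniformly in $\eta$, and so $\gamma_{B_t}f(P_n^{(\omega_n)})\to\gamma_{B_t}f(\Pw)$. This holds for all but finitely many $t\in[s,s']$, and dominated convergence gives the first claim.

At each point of $\hX$, the map $t\mapsto\gamma_{B_t}f$ is a left-continuous step function. So $\gamma_{B_t}f$ is the pointwise limit of the continuous functions $m\int_{t-1/m}^t\d u\,\gamma_{B_u}f$ as $m\to\infty$.
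\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
For $s\in\NN$ put $\Gamma_sf:=\int_s^{s+1}\d t\,\gamma_{B_t}f$. Fix $P$, a Gibbs measure $\PP$ on $P$, and $f\in C(\hX)$ with $\|f\|_\infty\le1/4$. By Lemma~\ref{lem:feller}, the function $g:=f-\Gamma_sf$ is continuous. Since $\Phi$ is $T$-invariant,
\[
(\gamma_{B_t}f)_x=\EE\big[f_x\,\big|\,\cA_P^{(M\setminus B_t(x^{-1}o))}\big]\qquad\text{almost surely.}
\]
Thus $(\Gamma_sf)_x$ is a finite convex combination of such conditional expectations with $t\le s+1$. It follows that
\[
\EE\big[g_x\,\big|\,\cA_P^{(M\setminus B_{s+1}(x^{-1}o))}\big]=0\qquad(x\in T).
\]
For $0<\eps\le1/2$, choose a local $\tilde g$ with $\|g-\tilde g\|_\infty\le\eps$. Lemma~\ref{lem:moment} applies to $\tilde g$ and gives $\limsup_n|A_ng|\le2\eps$ almost surely. Hence $A_ng\to0$ almost surely.

By linearity and separability, there is a set of full measure on which $A_n(f-\Gamma_sf)\to0$ for all $f\in C(\hX)$ and all $s\in\NN$. Let $\nu$ be a limit point of the empirical measures of an element of this set. It is $T$-invariant by the F{\o}lner property, and $\nu(f)=\nu(\Gamma_sf)$ for all continuous $f$. As $\Gamma_s$ is a probability kernel, the last identity extends to bounded Borel functions. Using $\Gamma_s\gamma_{B_s}=\Gamma_s$, we get
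\[
\nu(\gamma_{B_s}f)=\nu(\Gamma_s\gamma_{B_s}f)=\nu(\Gamma_sf)=\nu(f).
\]
So $\nu$ is an invariant Gibbs state. This proves the first assertion. It also shows that invariant Gibbs states exist, and that (i) implies (ii), by weak compactness of the set of probability measures on $\hX$.

Now let $\nu$ be any invariant Gibbs state, and let $(\nu_P)$ be its disintegration over $\pi$. For $h\in C(X)$ we have $\gamma_{B_s}\big(f\cdot(h\circ\pi)\big)=(h\circ\pi)\,\gamma_{B_s}f$. Applying the definition to such products shows that $\nu_P(\gamma_{B_s}f)=\nu_P(f)$ for almost all $P$. Let $s$ run through $\NN$ and $f$ through a countable dense set. We conclude that $\nu_P$ is a Gibbs measure on $P$ for almost all $P$.

Assume (ii). Then $\nu$-almost every point is generic for $\hmu$. For every invariant Borel set $B$ and every $f\in C(\hX)$ we obtain
\[
\nu(1_Bf)=\nu(1_BA_nf)\longrightarrow\nu(B)\,\hmu(f).
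\]
The choice $B=\hX$ gives $\nu=\hmu$, which proves (i). General $B$ then gives ergodicity, as in the proof of Theorem~\ref{thm:main}.

Finally, suppose that $X$ is uniquely ergodic and that $\mu$-almost every $P$ carries only one Gibbs measure. Every invariant Gibbs state projects to $\mu$, and its disintegration is determined $\mu$-almost everywhere. So (i) holds.
\end{proof}

\end{document}
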